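\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dig}[1]{\langle #1 \rangle}

\title{Counting in linear size and logarithmic depth without clean ancillas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reversible circuits of NOT, CNOT and Toffoli gates that have no initialized workspace. We show that the Hamming weight of $n$ bits can be added to a register in size $O(n)$ and depth $O(\log n)$ with no ancillas at all. Every symmetric Boolean function, in particular majority, can be computed within the same bounds with one dirty ancilla. Size, depth and number of ancillas are all optimal. Without clean ancillas, the best known depth for the Hamming weight was $O(\log^2 n)$, even with arbitrary quantum gates. We also show that every function in TC$^0$ has reversible circuits of logarithmic depth in which all ancillas are dirty. Finally, the hidden weighted bit function has ancilla-free circuits of size $O(n \log n)$, which improves the bound $O(n^{6.42})$ of Bravyi, Yoder and Maslov.
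\end{abstract}

\section{Introduction}

A reversible circuit is a sequence of NOT, CNOT and Toffoli gates on a fixed set of wires. Its size is the number of gates, and its depth is the number of layers of gates on disjoint wires. Wires that carry neither input nor output are called ancillas. A \emph{clean} ancilla starts and ends with the value $0$. A \emph{dirty} ancilla starts with an unknown value, which has to be restored. Any idle wire can serve as a dirty ancilla, whereas a clean one has to be set aside in advance.

A Boolean circuit can be made reversible by spending a clean ancilla on every gate. We ask what is lost, for the task of counting, when there are none. Muller and Preparata \cite{MP} showed that the Hamming weight $|x|$ of $x \in \{0,1\}^n$, and every function of it, has Boolean circuits of size $O(n)$ and depth $O(\log n)$. Can a reversible circuit match these bounds without clean ancillas?

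The corresponding problem was solved for conjunction by Nie, Zi and Sun \cite{NZS}, for comparison and incrementation by Vandaele \cite{Va}, for addition by Nie, Tang, Sun and Zi \cite{NTSZ}, and for addition of a constant by Luo and Li \cite{LL}. Counting has a further difficulty. Fast counters use carry-save steps, which replace three bits by their sum bit and their carry bit. This pair is not uniformly distributed, so no permutation can place it on two wires.

However, each of the two bits is uniformly distributed on its own. We therefore let the same wires show the sums at some times and the carries at others. Our main construction is a timetable under which the computations that read the sums never meet those that read the carries, and the total delay is only a constant factor.

\subsection{Hamming weight and symmetric functions}

\begin{maintheorem}
\label{thm:A}
Let $n$ be sufficiently large and $n < 2^k \leq 4n$. The permutation
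\[ (x, z) \mapsto (x, \; z + |x| \bmod 2^k) \]
of $n + k$ bits has a reversible circuit of size $O(n)$ and depth $O(\log n)$ with no ancillas.
\end{maintheorem}

The \emph{oracle} of a function $f$ is the permutation $(x, z) \mapsto (x, z \oplus f(x))$. A function is \emph{symmetric} if it depends only on $|x|$.

\begin{maintheorem}
\label{thm:B}
The oracle of every symmetric function $f : \{0,1\}^n \to \{0,1\}$ has a reversible circuit of size $O(n)$ and depth $O(\log n)$ with one dirty ancilla. The constants do not depend on $f$.
\end{maintheorem}

A nonconstant symmetric function depends on all its variables. Hence the size and depth are optimal up to constant factors, even if clean ancillas and arbitrary two-qubit gates are allowed. The ancilla cannot be dropped in general: for $n \geq 3$ the oracle of the conjunction is an odd permutation, while every gate on $n+1$ wires is even.

The closest earlier results concern quantum circuits and use rotation gates. Takahashi and Tani \cite{TT} compute symmetric functions in depth $O(\log^2 n)$ with $O(\log n)$ clean and $O(n \log^2 n)$ dirty qubits. Zi, Nie and Sun \cite{ZNS} compute the Hamming weight in depth $O(\log^2 n)$ without ancillas, and symmetric functions in the same depth with $O(\log n)$ clean qubits. To our knowledge, depth $O(\log n)$ was not known for majority without clean ancillas, with either classical or quantum gates. Our circuits are in particular exact quantum circuits over a fixed finite gate set.

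\subsection{Threshold circuits and the hidden weighted bit}

The counting circuit can also be applied to bits that are never stored, and are only available through a bounded number of oracle calls. This allows composition. A \emph{symmetric gate} computes a symmetric function of any number of inputs. The \emph{size} of a circuit of such gates is its number of edges, inputs and outputs.

\begin{maintheorem}
\label{thm:C}
Suppose $f$, possibly with many outputs, is computed by a circuit of symmetric gates with bounded depth and size $W$. Then the oracle of $f$ has a reversible circuit of size $O(W \log^2 W)$ and depth $O(\log W)$ in which all ancillas are dirty.
\end{maintheorem}

This covers the class TC$^0$, which contains sorting, multiplication, iterated multiplication and division \cite{HAB}. Buhrman, Cleve, Kouck\'y, Loff and Speelman \cite{BCKLS} showed that dirty memory is useful for evaluating threshold circuits, in a sequential model with logarithmic clean space. Folkertsma, Mertz, Strelchuk and Subramanian \cite{FMSS} obtained logarithmic depth with dirty qubits for Clifford circuits.

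The \emph{hidden weighted bit function} is the permutation of $\{0,1\}^n$ that rotates $x$ by $|x|$ positions. It is a standard benchmark in reversible synthesis. Bravyi, Yoder and Maslov \cite{BYM} gave ancilla-free reversible circuits of size $O(n^{6.42})$ for it, and ancilla-free quantum circuits of size $O(n^2)$.

\begin{maintheorem}
\label{thm:D}
For sufficiently large $n$, the hidden weighted bit function has a reversible circuit of size $O(n \log n)$ and depth $O(\log^2 n)$ with no ancillas.
\end{maintheorem}

These results are asymptotic. The constants in our proofs are very large, and we have not tried to reduce them.

\section{Definitions, conventions and standard lemmas}

\subsection{Preliminaries}

A gate may act on any wires. Unless we say otherwise, a circuit may use dirty ancillas freely; their number is at most three times its size. Reversing the order of the gates gives the inverse circuit. A $k$-bit \emph{register} holds an integer modulo $2^k$. We write $[P]$ for the truth value of $P$. In bounds, $\log t$ means $\log_2 \max(t, 2)$. The \emph{indicator vector} of a value has a single $1$, in the position indexed by that value.

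We use three known facts.
\begin{itemize}
\item Every permutation of the values of a bounded number of wires has a circuit of bounded size with one dirty ancilla \cite{SPMH}.
\item A NOT gate with $m$ controls has a circuit of size $O(m)$ \cite{Bar}.
\item On $k$-bit registers, $(a, b) \mapsto (a, a + b)$ has a circuit of size $O(k \log k)$ and depth $O(\log^2 k)$ \cite{RV}.
\end{itemize}

Within the bounds of the third item, one can add $2^j c$ to a register, where $c$ is a wire. We recall the argument from \cite{HRS}. Subtracting a dirty register and then its bitwise complement adds $1$. To add $2^j c$, take the bits of the register from position $j$ upwards, attach $c$ as a new lowest bit, add $1$, and flip $c$. For $j \geq k$ there is nothing to do.

\subsection{Computing with oracles}

The lemmas of this subsection rest on a familiar device: an unknown value cancels when an operation is run both before and after a change to that value. See \cite{Ba,BC,Bar,BCKLS}.

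\begin{definition}
Let $f, g$ be functions of the same input $x$, each with $O(s)$ output bits. We write $g \leq_s f$ if the oracle of $g$ can be built from a bounded number of calls to the oracle of $f$ on input $x$, together with \emph{overhead $s$}. This means $O(s)$ dirty wires and $O(s)$ further gates, which have depth $O(\log s)$ and do not touch $x$.
\end{definition}

A bounded number of such reductions can be chained. The ancillas used inside a call are not part of the overhead.

\begin{lemma}
\label{lem:Poly}
Suppose the coordinates of $g$ are polynomials over $\F_2$ of bounded degree in the coordinates of $f$, with $O(s)$ monomials in total. If $f$ and $g$ have $O(s)$ coordinates, then $g \leq_s f$.
\end{lemma}

\begin{proof}
Let $M$ be a matrix with at most one $1$ in each column. We can add $Md$ to a vector $z$ by forming the disjoint sums with binary trees of CNOT gates, adding them to $z$, and undoing the trees. Reversing a CNOT circuit and exchanging controls with targets transposes its matrix. So the same is possible when $M$ has at most one $1$ in each row. In both cases $Mf \leq_s f$: add $Md$ to $z$, add $f(x)$ to the dirty vector $d$, and repeat these two steps. We can thus select, copy and sum coordinates.

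If $P$ is a $q$-linear map over $\F_2$, then for all $d_1, \ldots, d_q$,
\begin{equation}
\label{eq:Multilinear}
P(u_1, \ldots, u_q) = \bigoplus_{\epsilon \in \{0,1\}^q} P(d_1 \oplus \epsilon_1 u_1, \ldots, d_q \oplus \epsilon_q u_q).
\end{equation}
With dirty vectors $d_j$, this gives the oracle of a coordinatewise product of $q$ vectors from a bounded number of calls to their oracles.

Now give all nonconstant monomials the same degree by repeating factors. Copy the factors, multiply them, and sum the products. Constant terms are NOT gates.
\end{proof}

It follows that reductions can be run in parallel. If $g_i \leq_{s_i} f_i$ with common constants, then $(g_i)_i \leq_s (f_i)_i$ for $s = \sum_i s_i$. Indeed, the $t$th calls of all the reductions together form the oracle of a subvector of $(f_i)_i$.

\begin{lemma}
\label{lem:Increment}
Let $f = (f_1, \ldots, f_N)$ have Boolean coordinates, and let $a_i$ be a register of $k_i \leq k$ bits. We can add $f_i(x)$ to $a_i$, for all $i$, with four calls to the oracle of $f$ and $O(\sum_i k_i \log k_i)$ further gates. These gates have depth $O(\log^2 k)$ and do not touch $x$.
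\end{lemma}

\begin{proof}
Adding $1$ is the involution $a \mapsto -1-a$ followed by the involution $a \mapsto -a$. The first is bitwise complementation, and the second is complementation followed by an increment. So both can be controlled by a wire within the stated bounds.

Let $J$ be either involution. Apply $J$ to $a_i$ controlled by a dirty wire $d_i$, add $f(x)$ to the vector $d$, and repeat these two steps. This applies $J$ an odd number of times exactly when $f_i(x) = 1$.
\end{proof}

\begin{lemma}
\label{lem:And}
Let $f$ have $O(s)$ coordinates. Suppose each $g_j$ is a conjunction of $m_j = O(\log s)$ of them or of their negations, where $m_j \geq 1$ and $\sum_j m_j^2 = O(s)$. Then $g \leq_s f$.
\end{lemma}

\begin{proof}
Suppose first that $m_j = O(\sqrt{\log s})$. For a conjunction of $m$ literals, take $m$ dirty registers $a_i$ of $\kappa = \lceil \log_2(m+1) \rceil$ bits. Let $e(a)$ be the indicator vector of $\sum_i a_i$ modulo $2^\kappa$. Its oracle has size $O(m^2)$, and hence depth $O(\log s)$: add up the registers, test for each of the $2^\kappa \leq 2m$ values, and undo the additions.

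Let $a_i'$ be $a_i + 1$ if the $i$th literal is false, and $a_i$ otherwise. Conjugating by the circuit of Lemma~\ref{lem:Increment} gives the oracle of $e(a')$, for all conjunctions at once. Since $m < 2^\kappa$, the conjunction equals the inner product of $e(a)$ and $e(a')$. Apply Lemma~\ref{lem:Poly} with $(x, a)$ as the input. The result does not depend on $a$, which is restored.

In general, write a conjunction of $m$ literals as a conjunction of $O(\sqrt m)$ conjunctions of $O(\sqrt m)$ literals, and use the first case twice.
\end{proof}

Fix a constant $q$. Split the bits of a $k$-bit number $w$ into $q$ consecutive \emph{digits} of at most $\lceil k/q \rceil$ bits, and put $R = 2^{\lceil k/q \rceil}$. Write $\dig{w}$ for the list of the indicator vectors of these digits. It has at most $qR$ bits.

\begin{lemma}
\label{lem:Digits}
Let $w, w'$ be functions of $x$ with values modulo $2^k$.
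\begin{enumerate}
\item We have $\dig{w \pm w'} \leq_{R^2} (\dig{w}, \dig{w'})$.
\item Suppose a circuit $A$ adds $w(x)$ to a $k$-bit register. Then the oracle of $\dig{w}$ can be built from a bounded number of calls to $A$ and $A^{-1}$, with overhead $R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item, go through the $q$ digits from the lowest. The next indicator vector and the outgoing carry are cubic polynomials in the two given indicator vectors and the incoming carry. They have $O(R^2)$ monomials in total, so Lemma~\ref{lem:Poly} applies.

For the second item, take a dirty register $z$. Lemma~\ref{lem:And} gives the oracle of $\dig{z}$ in size $O(R^2)$ and depth $O(\log R)$. Conjugating by $A$ gives the oracle of $\dig{z + w}$. Now subtract, using the first item.
\end{proof}

\section{Counting trees}

In this section we define the basic circuit. It is a tree version of the ripple-carry adder of Cuccaro, Draper, Kutin and Moulton \cite{CDKM}, which exposes the carries on the way up and leaves the sums on the way down. Waves through a tree of uninitialized cells, combined so that unwanted effects cancel, also appear in Salo's ripple catching lemma \cite{Sa}, where they test whether the tree contains only zeros.

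From now on $B = 2^{10}$. A \emph{cell} consists of $B$ input wires and a $10$-bit register. If these hold $u$ and $r \in [0, B-1]$, write
\begin{equation}
\label{eq:Cell}
|u| + r = s + Bc, \qquad s \in [0, B-1], \quad c \in \{0,1\}.
\end{equation}
Complementing all the wires replaces $|u| + r$ by $2B - 1 - (|u| + r)$, and so flips $c$. Hence $c = 1$ for exactly half of the pairs $(u, r)$. We may therefore fix a permutation $C$ of these pairs that leaves $c$ on the first wire of the register. Call this the \emph{carry wire}.

We say the cell is in \emph{initial form}, \emph{sum form} or \emph{carry form} when it holds $(u, r)$, $(u, s)$ or $C(u, r)$, respectively. Each form is turned into each other form by a fixed permutation. We give every cell a private dirty ancilla, and choose a constant \emph{unit} of depth that suffices for any of these permutations.

\begin{definition}
A \emph{counting tree} of height $h$ on $B^h$ wires $x$ has $B^{h - \ell}$ cells at level $\ell$, for $1 \leq \ell \leq h$, each with a new register. The input wires of the cells at level $1$ partition $x$. The input wires of the cells at level $\ell + 1$ partition the carry wires of level $\ell$.
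\end{definition}

Fix the value of $x$ and the initial value $r_v$ of the register of each cell $v$. Define $u_v, s_v, c_v$ from the bottom up by \eqref{eq:Cell}. Here $u_v$ consists of bits of $x$ at level $1$, and of the carries $c_{v'}$ of the cells below $v$ at higher levels. Let $c_*$ be the carry of the root, or the single bit $x$ if $h = 0$.

Multiply \eqref{eq:Cell} by $B^{\ell(v) - 1}$, where $\ell(v)$ is the level of $v$, and sum over all cells. The inner carries cancel, and we get
\begin{equation}
\label{eq:Tree}
|x| + \sum_v B^{\ell(v)-1} r_v = \sum_v B^{\ell(v)-1} s_v + B^h c_*.
\end{equation}

For $0 \leq b < 10$, the wires holding bit $b$ of the registers at level $\ell$ form a \emph{row} of \emph{weight} $2^b B^{\ell - 1}$. It has $B^{h - \ell}$ wires. Both sums in \eqref{eq:Tree} are weighted sums of Hamming weights of rows.

The tree is at \emph{stage $m$} if $x$ has its original value, the registers at levels at most $m$ hold $s_v$, and the other registers hold $r_v$. It starts at stage $0$.

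\begin{lemma}[Sweep lemma]
\label{lem:Sweep}
For $0 \leq m, m' \leq h$, there is a circuit that takes the tree from stage $m$ to stage $m'$. It has size $O(B^h)$ and takes $2\max(m, m')$ units. If $\max(m, m') = h$, then a fixed wire holds $c_*$ at its midpoint.
\end{lemma}

\begin{proof}
Let $M = \max(m, m')$. For $\ell = 1, \ldots, M$, put all cells at level $\ell$ into carry form. This is possible because the level below has just been put into carry form. So the input wires of a cell $v$ at level $\ell$ hold $u_v$, and the cell is in sum form if $\ell \leq m$ and in initial form otherwise.

Then for $\ell = M, \ldots, 1$, put the cells at level $\ell$ into sum form if $\ell \leq m'$, and into initial form otherwise. Either form restores the input wires of the cell. This returns the level below to carry form, so we can continue. The last step restores $x$.
\end{proof}

We call this circuit a \emph{sweep}. A sweep touches only the input wires and the cells of its tree, and it restores the input wires.

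\section{Linear size on short blocks}

We begin with the size bound, which needs only a sequential use of counting trees.

\begin{lemma}
\label{lem:Block}
For every $k \geq 2$ there is $L = \Theta(k^2)$ such that the Hamming weight of $L$ wires can be added to a $k$-bit register in size $O(k^2)$ and depth $O(k)$.
\end{lemma}

\begin{proof}
We describe recursively how to add $\omega|x|$ to $z$, where $x$ has $B^h$ wires and $\omega$ is a power of $2$. Build a counting tree on $x$ from dirty wires, and do the following.
\begin{enumerate}
\item For each row in turn, recursively subtract from $z$ its Hamming weight times $\omega$ times the weight of the row.
\item Sweep to stage $h$. At the midpoint, add $\omega B^h c_*$ to $z$.
\item Repeat the first step, adding instead of subtracting.
\item Sweep back to stage $0$.
\end{enumerate}
By \eqref{eq:Tree} this adds $\omega|x|$ to $z$, and it restores every other wire.

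For each $j < h$ there are $20$ recursive calls of height $j$. So the size $\sigma_h$ and depth $\delta_h$ satisfy
\[ \sigma_h \leq O(B^h + k \log k) + 20 \sum_{j < h} \sigma_j, \qquad
\delta_h \leq O(h + \log^2 k) + 20 \sum_{j < h} \delta_j. \]
Apart from the first term, each step multiplies the partial sums by at most $21$. Hence $\sigma_h = O(B^h + 21^h k \log k)$ and $\delta_h = O(21^h \log^2 k)$.

Take the least $h$ with $32^h \geq k$, and put $L = B^h = (32^h)^2$. Since $21 < 32^{0.9}$, we have $21^h = O(k^{0.9})$, and both bounds follow.
\end{proof}

\section{Logarithmic depth}

On long inputs we cannot wait for a tree to finish before counting its rows. We will start counting the low rows almost at once, and return to the high rows later. We also postpone cancelling the initial values of the registers.

\begin{definition}
Let $\sigma$ be an integer-valued function of some input wires. A \emph{summing circuit} for $\sigma$ acts on these wires and on further wires $d$, and has a list of disjoint $k$-bit registers called its \emph{outputs}. The final values of the outputs must add up to $\sigma + \psi(d)$ modulo $2^k$, where $\psi$ depends only on the initial value of $d$. No wire needs to be restored.
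\end{definition}

\begin{lemma}[Timetable lemma]
\label{lem:Timetable}
Let $x$ have $B^H$ wires, and let $\omega$ be a power of $2$. Then $\omega|x|$ has a summing circuit with $11^H$ outputs, size $O((H+1)B^H + 11^H k \log k)$ and depth $O(H + \log^2 k)$.
\end{lemma}

\begin{proof}
\textbf{Jobs.} A \emph{job} consists of a set of input wires, a weight, and a counting tree on those wires with new registers. The main job has input $x$ and weight $\omega$. Every row of the tree of a job is the input of a \emph{child} job, whose weight is the weight of its parent times the weight of the row. If the parent has height $h$ and the row is at level $\ell$, the child has height $h - \ell$.

A job of height $h$ has ten children of each smaller height. By induction, there are $11^j$ jobs of height at least $H - j$. In particular there are $11^H$ jobs in all.

Call a job \emph{even} or \emph{odd} according to the number of its ancestors. The wires of a job are its own new wires and, except for the main job, one row of its parent. Different rows are disjoint. Therefore two jobs share wires only if one is a child of the other.

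\textbf{The timetable.} We measure time in units. The main job starts at time $0$. Consider a job of height $h$ that starts at time $t$. Put $\lambda = 1$ if it is even and $\lambda = 4$ if it is odd. Let $m_{-1} = 0$ and $m_i = \min(h, 12^i)$. For each $i \geq 0$ with $m_{i-1} < h$:
\begin{itemize}
\item at time $t + \lambda \cdot 12^i$ the job begins its \emph{sweep $i$}, from stage $m_{i-1}$ to stage $m_i$;
\item at time $t + 6 \cdot 12^i$ its children at the levels $m_{i-1} < \ell \leq m_i$ start.
\end{itemize}
Sweep $i$ takes at most $2 \cdot 12^i$ units. So it has ended when these children start, and before sweep $i+1$ begins.

\textbf{There are no collisions.} Take a job that starts at time $t$, and a child that starts at time $t + 6 \cdot 12^i$. We check that sweep $j$ of the child overlaps no sweep of the parent. All times below are relative to $t$.

If $j \leq i$, this sweep lies in $[6 \cdot 12^i, 12^{i+1})$. That is after sweep $i$ of the parent and before its sweep $i+1$.

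If $j > i$, then $6 \cdot 12^i \leq 12^j/2$. Measured in multiples of $12^j$, the two sweeps numbered $j$ lie in the following intervals.
\[
\begin{array}{l|cc}
& \text{parent} & \text{child} \\ \hline
\text{even parent} & [1, 3) & [4, 6.5) \\
\text{odd parent} & [4, 6) & [1, 3.5)
\end{array}
\]
On the same scale, earlier sweeps of the parent end by time $1/2$, and later ones begin at time $12$ or after. So there is no overlap.

Thus every sweep has its wires to itself. A sweep of a child restores the row that it uses. A sweep of a parent, made after a child has started, restores the row of that child, because that row holds the same sum bits at both stages. By induction on time, each job therefore finds its wires as it left them, and Lemma~\ref{lem:Sweep} applies to every sweep. The input of each child is the corresponding row of sum bits of its parent.

\textbf{The running time.} A child at level $\ell > m_{i-1}$ has $12^i \leq 12\ell$. It therefore starts at most $72\ell$ units after its parent, and its height is smaller by $\ell$. Hence a job of height $h$ starts by time $72(H - h)$. Every sweep ends by the time some child starts, so all sweeps end by time $72H$.

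\textbf{The outputs.} Give each job $J$ a new $k$-bit register $y_J$. Write $\omega_J, h_J, x_J, c_J$ for its weight, height, input and root carry. After time $72H$, let all even jobs sweep from stage $h_J$ to stage $h_J$, adding $\omega_J B^{h_J} c_J$ to $y_J$ at the midpoint. They use disjoint wires, so they can do this in parallel. Then let all odd jobs do the same. This takes depth $O(H + \log^2 k)$.

Equation \eqref{eq:Tree} for the job $J$ reads
\[ \omega_J |x_J| + \omega_J \sum_{v \in J} B^{\ell(v)-1} r_v
= \sum_{J' \text{ child of } J} \omega_{J'} |x_{J'}| + \omega_J B^{h_J} c_J. \]
Sum this over all jobs. The terms $\omega_J |x_J|$ cancel, except for the main job. So the total added to the registers $y_J$ is $\omega|x|$ plus a combination of the $r_v$. These are initial values of new wires, so the $y_J$ are the required outputs.

\textbf{The size.} A job of height $h$ makes at most $h + 1$ sweeps and one addition. The total size is therefore
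\[ O\Big( \sum_{h \leq H} 11^{H-h} (h+1) B^h + 11^H k \log k \Big), \]
which is within the stated bound.
\end{proof}

\begin{lemma}
\label{lem:Sum}
The sum of $N \leq 2^k$ registers of $k$ bits has a summing circuit with one output, size $O(k^2 N)$ and depth $O(k)$.
\end{lemma}

\begin{proof}
Suppose $N \geq (11k)^7$, and let $B^{H-1} < N \leq B^H$. For each $b < k$, take bit $b$ of every register and pad with new wires to length $B^H$. Apply Lemma~\ref{lem:Timetable} with $\omega = 2^b$, for all $b$ in parallel. The initial values of the padding wires become part of $\psi$.

Since $11 < B^{0.35}$, the number of outputs is $k \cdot 11^H \leq 11k N^{0.35} \leq N^{1/2}$. This round has size $O(k^2 N)$ and depth $O(\log N + \log^2 k)$.

Repeat on the outputs, with new wires each time, until fewer than $(11k)^7$ registers remain. The functions $\psi$ of the rounds add up. Each round at least halves $\log N$, so there are $O(\log k)$ rounds. Their total size is $O(k^2 N)$, and their total depth is $O(k + \log^3 k) = O(k)$. Add up the remaining registers with a binary tree of adders, in size $O(Nk \log k)$ and depth $O(\log^3 k)$.
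\end{proof}

We can now cancel $\psi$, once for the whole computation.

\begin{lemma}
\label{lem:Accumulate}
Let $N \leq 2^k$. Suppose a circuit $A$ adds $w_i(x)$ to a $k$-bit register $a_i$, for $i = 1, \ldots, N$. Then $\sum_i w_i(x)$ can be added to a $k$-bit register $z$ using $A$, $A^{-1}$ and $O(k^2 N)$ further gates. These gates have depth $O(k)$ and do not touch $x$.
\end{lemma}

\begin{proof}
Take the registers $a_i$ and the further wires $d$ of Lemma~\ref{lem:Sum} to be dirty. Let $V$ run the summing circuit, add its output to $z$, and undo the summing circuit. Then $V$ adds $\sum_i a_i + \psi(d)$ to $z$ and restores $a$ and $d$. Apply $V^{-1}, A, V, A^{-1}$ in this order.
\end{proof}

\section{Hamming weight and threshold circuits}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We first allow dirty ancillas, and add the Hamming weight of $n' \leq n$ wires to $z$. Cut them into blocks of the length $L$ from Lemma~\ref{lem:Block}. Treat each of the fewer than $L$ remaining wires as a block by itself. The weights of all blocks can be added to separate $k$-bit registers in parallel, with size $O(k^2)$ per block and depth $O(k)$.

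There are $O(n'/k^2 + k^2)$ blocks, and at most $n < 2^k$. Lemma~\ref{lem:Accumulate} then gives a circuit of size $O(n' + k^4)$ and depth $O(k)$. It has at most $K(n' + k^4)$ ancillas, for an absolute constant $K$.

Now split $x$ into a bounded number of segments of length at most $n/(4K + 4)$. Add their weights to $z$ one after another. For large $n$, each of these circuits can take its ancillas from the other segments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $g$ be a symmetric function of bits $f_1(x), \ldots, f_m(x)$. We claim that
\[ g \leq_{m \log^2 m} (f_1, \ldots, f_m). \]
Put $k = \lceil \log_2(m+1) \rceil$. By Lemmas~\ref{lem:Increment} and~\ref{lem:Accumulate}, we can add $w = \sum_i f_i(x)$ to a $k$-bit register with a bounded number of calls and overhead $m \log^2 m$. Lemma~\ref{lem:Digits} with $q = 2$ gives the oracle of $\dig{w}$, and here $R^2 = O(m)$. Finally $g$ is a quadratic polynomial in $\dig{w}$ with at most $m + 1$ monomials. Lemma~\ref{lem:Poly} proves the claim.

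Let $F_t$ list the inputs of the given circuit and the values of all its gates of depth at most $t$. Copy the inputs of the gates of depth $t+1$ by Lemma~\ref{lem:Poly}, and apply the claim to these gates in parallel. This shows $F_{t+1} \leq_{W \log^2 W} F_t$. The oracle of $F_0$ is one layer of CNOT gates. The depth is bounded, so a bounded chain of reductions reaches $f$.
\end{proof}

\section{Symmetric functions}

To evaluate a function of $|x|$ by the method above, we need some dirty wires that lie outside the input whose weight is being computed. We will find them inside $x$. Exchanging two unequal bits does not change the weight, so a pair of unequal bits contains one bit that the function ignores. If there are few such pairs, then part of the input is redundant, and again some bits can be ignored. This is a dichotomy of the ``compress-or-random'' kind used in catalytic computation \cite{CLMP}.

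\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $n$ is large. Put $k = \lceil \log_2(n+1) \rceil$ and write $f(x) = \phi(|x|)$, where $\phi$ is defined on all $k$-bit numbers. Use $q = 50$ digits, so that $R^2 = O(n^{1/25})$. Put $m = \lceil n^{1/20} \rceil$ and $M = m(2m+1)$.

Among the input wires, choose $m$ wires $e_j$ and $M$ further pairs $(a_i, b_i)$. Call these wires $D$, and call the other $n - o(n)$ input wires $Y$. Replace $b_i$ by $p_i = a_i \oplus b_i$ with one layer of CNOT gates, which we undo at the end. The original Hamming weight of $D$ is
\[ w(e, a, p) = |e| + |p| + 2 \sum_i a_i (1 - p_i). \]
Let $E_1 = [|p| \geq m]$ and $E_2 = [|p| < m]$.

Call a function \emph{small} if it has a bounded-depth circuit of symmetric gates of size $O(m^5)$ and does not depend on $Y$. By Theorem~\ref{thm:C}, its oracle has size $o(n)$ and depth $O(\log n)$, and can take its ancillas from $Y$.

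\textbf{Many unequal pairs.} Define an $m \times M$ matrix $S = S(p)$ by
\[ S_{ji} = [\, p_i = 1 \text{ and } p_1 + \cdots + p_i = j \,]. \]
Let $U_1$ add $Sa$ to $e$, then $S^{\top} e$ to $a$, and then $Sa$ to $e$, all over $\F_2$. These are oracles of small functions.

If $E_1 = 1$, then $U_1$ exchanges each $e_j$ with the $a_i$ in the $j$th pair that has $p_i = 1$. In terms of the values after $U_1$, the original weight of $D$ is then
\[ w_1 = |Sa| + |p| + 2 \sum_i a_i (1 - p_i). \]
This expression does not involve the $m$ wires $e_j$. We call them the \emph{free wires} of case $1$.

\textbf{Few unequal pairs.} Split $p$ into $m$ groups of $2m+1$ wires. Let $U_2$ add the first bit of each group to the other $2m$ bits of that group. This is again the oracle of a small function.

Suppose $E_2 = 1$. After $U_2$, these $2m$ bits contain fewer than $m$ ones if the first bit is $0$, and more than $m$ ones if it is $1$. Define $w_2$ by guessing each first bit with this threshold test, undoing $U_2$ with the guessed bits, and evaluating $w$. Then $w_2$ is the original weight of $D$ whenever $E_2 = 1$. It does not involve the first wires of the $m$ groups, which are the free wires of case $2$.

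For $c = 1, 2$, the function $w_c$ is defined on all inputs, and $\dig{w_c}$ is small. Put $F_c = \phi(w_c + |Y| \bmod 2^k)$. Then
\begin{equation}
\label{eq:Cases}
f = E_1 \cdot (F_1 \circ U_1) \oplus E_2 \cdot (F_2 \circ U_2).
\end{equation}

\textbf{The oracle of $F_c$.} We build it using only $D$, $Y$ and its target wire. Since $w_c$ and $|Y|$ do not depend on the free wires, these can serve as dirty workspace throughout.

By Theorem~\ref{thm:A}, we can add $|Y|$ to a $k$-bit register among the free wires. Both parts of Lemma~\ref{lem:Digits} now give the oracle of
\[ (u_1, \ldots, u_q) = \dig{w_c + |Y|}. \]
It uses a bounded number of calls to that addition, to its inverse, and to the oracle of $\dig{w_c}$. By Lemma~\ref{lem:Poly}, the same holds for each $u_j$ separately. The overhead and the targets take $O(R^2) = o(m)$ wires, so they fit among the free wires. The size is $O(n)$ and the depth is $O(\log n)$.

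We have $F_c = P(u_1, \ldots, u_q)$, where the $q$-linear form $P$ has one monomial for each number on which $\phi$ is $1$. By \eqref{eq:Multilinear}, it remains to add $P(d_1, \ldots, d_q)$ to the target, for vectors $d_j$ stored on free wires. There are at most $2n$ monomials. Split them into a bounded number of groups, each so small that the circuit from Lemma~\ref{lem:Poly}, with input $(d_1, \ldots, d_q)$, can take its ancillas from $Y$. Running these circuits in turn costs size $O(n)$ and depth $O(\log n)$, and restores $Y$.

\textbf{Combining the cases.} Conjugating by $U_c$ gives the oracle of $F_c \circ U_c$. Let $z$ be the output wire and $d$ the one dirty ancilla. Add the small function $d \cdot E_c$ to $z$, add $F_c \circ U_c$ to $d$, and repeat these two steps. This restores $d$ and adds $E_c \cdot (F_c \circ U_c)$ to $z$. Doing so for $c = 1, 2$ gives the oracle of $f$, by \eqref{eq:Cases}.
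\end{proof}

\section{The hidden weighted bit function}

For a permutation $\pi$ of the wires and a Boolean function $g$, write $\pi^g$ for the map that applies $\pi$ when $g = 1$ and does nothing otherwise. We use this only when $g$ is invariant under $\pi$. As in \cite{BYM}, the main point is that permuting wires preserves the Hamming weight.

\begin{lemma}
\label{lem:Conditional}
Let $n$ be sufficiently large, let $\pi$ be an even permutation of $n$ wires, and let $f = \phi(|x|)$ be symmetric. Then $\pi^f$ has a circuit of size $O(n)$ and depth $O(\log n)$ with no ancillas.
\end{lemma}

\begin{proof}
We first write $\pi$ as a product of a bounded number of even involutions, each fixing at least two wires. Every permutation is a product of two involutions, and here they have the same parity. If both are odd, take one transposition out of each, so that $\pi = K_1 \tau_1 \tau_2 K_2$ with even involutions $K_i$. Then write $\tau_1 \tau_2 = (\tau_1 \tau)(\tau \tau_2)$, with a transposition $\tau$ disjoint from both. Finally, split off two transpositions from any factor that fixes fewer than two wires.

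So let $J$ be an even involution fixing the wires $u, v$, and let $x'$ be the other wires. The map $J^f$ is the product of the three maps $J^{gh}$ with $g = \phi(|x'| + t)$ and $h = [u + v = t]$, for $t = 0, 1, 2$.

Pair up the transpositions of $J$ and apply the identity
\[ (1\,2)(3\,4) = \big( (1\,2) \cdot (1\,3)(2\,4) \big)^2 \]
to each pair. This gives involutions $J_1, J_2$ of the wires $x'$ with $J = (J_1 J_2)^2$. Then $J^{gh} = (J_1^g J_2^h)^2$, which is Barrington's commutator trick \cite{Ba}.

An involution of the wires $x'$ can be controlled by any function $h$ of $u, v$. Write each swap as three CNOT gates, and control only the middle one. The middle layer then adds $h \cdot x_i$ to $x_j$ for some disjoint pairs $(i, j)$. Split the pairs into a bounded number of small groups, and apply Lemma~\ref{lem:Poly} to each group, with ancillas taken from outside the group. This gives $J_2^h$ and $J_1^u$.

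To get $J_1^g$, apply $J_1^u$, add $g$ to $u$, and repeat these two steps. The addition is given by Theorem~\ref{thm:B}, with $v$ as the dirty ancilla.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\rho$ be the rotation by one position. The function is the product, over the $O(\log n)$ bit positions $b$, of $\rho^{2^b}$ applied when bit $b$ of $|x|$ is $1$. Lemma~\ref{lem:Conditional} handles every factor in which $\rho^{2^b}$ is even.

The only other possibility is that $b = 0$ and $\rho$ is odd. Then $\rho$ is an even permutation times a transposition $\tau$, and it remains to apply $\tau$ when $|x|$ is odd. Choose a wire fixed by $\tau$. Add the parity of all other wires to it with a tree of CNOT gates, restoring those wires. Apply $\tau$ controlled by this wire, and add the same parity again.
\end{proof}

\section{Open questions}

Each layer of gates in Theorem~\ref{thm:C} multiplies the depth by a constant, so the proof does not give logarithmic depth for general formulas.

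\begin{question}
Does every function in NC$^1$ have an oracle of depth $O(\log n)$ in which all ancillas are dirty?
\end{question}

The parity argument for the ancilla in Theorem~\ref{thm:B} applies only to functions that take the value $1$ an odd number of times. Majority on an odd number $n \geq 3$ of bits is not of this kind.

\begin{question}
Can the ancilla in Theorem~\ref{thm:B} be removed whenever the oracle is an even permutation?
\end{question}

Lemma~\ref{lem:Block} temporarily rewrites its input wires. It does not apply to bits that are only available through an oracle, and this accounts for the factor $\log^2 W$ in Theorem~\ref{thm:C}.

\begin{question}
Can the size in Theorem~\ref{thm:C} be reduced to $O(W)$?
\end{question}

\end{document}
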